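\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremS}{Theorem S}
\renewcommand{\Re}{\operatorname{Re}}

\title[Bounds for $\zeta(s)$ from the maximum principle]{Explicit bounds for $\zeta(s)$ under the Riemann Hypothesis from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Riemann Hypothesis, Simoni\v{c} proved explicit upper and lower bounds for $|\zeta(s)|$ to the right of the critical line. We give a short proof of his theorem, with smaller constants and in a larger range. The proof applies the maximum principle once, to a M\"obius transform of $\zeta'/\zeta$, and then integrates. It needs no estimates for $S(t)$ or $S_1(t)$, no Selberg or Guinand--Weil formula, and no extremal functions. The same argument gives the best known leading constants, due to Chandee--Soundararajan and Carneiro--Chandee.
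\end{abstract}

\maketitle

\section{Introduction}

Write $s=\sigma+it$. Littlewood \cite{L24} and Titchmarsh \cite{T27} showed that the Riemann Hypothesis (RH) implies
\begin{equation}\label{classical}
\log|\zeta(s)|\le \frac{C\log t}{\log\log t},\qquad
\log\frac1{|\zeta(s)|}\le \frac{C\log t}{\log\log t}\,\log\frac{2}{(\sigma-\frac12)\log\log t}
\end{equation}
for $0<\sigma-\frac12\le 1/\log\log t$ and large $t$. The main theorem of Simoni\v{c}'s paper \cite{S} makes these bounds explicit. In it, $\gamma_1=14.13\ldots$ is the ordinate of the first zero, and $\omega_1,\omega_2$ are explicit functions which we recall in Section~\ref{sec:S}.

\begin{theoremS}[{\cite[Theorem 1]{S}}]
Assume RH. Let $\frac12<\sigma\le\frac32$, $\;2\exp(e^2)\le t\le T$ and $2\gamma_1\le t_0\le 50$. Then, with $u=\log\log(3T/2)$,
\begin{equation}\label{S1}
\log\frac1{|\zeta(s)|}\le \omega_1(\sigma,t_0;u)\log\frac{3T}2,\qquad
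\log|\zeta(s)|\le \omega_2(t_0;u)\log\frac{3T}2 .
\end{equation}
If also $T\ge\frac23\exp(e^{10})$, then
\begin{align}
\log\frac1{|\zeta(s)|}&\le \frac{1.756\log 2T}{\log\log 2T}\log\Bigl(1+\frac{37.345}{(\sigma-\frac12)\log\log T}\Bigr)+\frac{2.51\log 2T}{\log\log 2T},\label{S2}\\
\log|\zeta(s)|&\le\frac{8.45\log 2T}{\log\log 2T}.\label{S3}
\end{align}
\end{theoremS}

\subsection*{Previous results and proofs}
The proofs of \eqref{classical} known to us follow three routes.

\emph{Through the argument of $\zeta$.} One first bounds $S(t)=\frac1\pi\arg\zeta(\frac12+it)$ and its integral $S_1(t)$. One then writes $\log\zeta(s)$ as an integral involving $S$ and truncates it; see \cite{T27} and \cite[\S\S14.10--14.14]{T}. This is the route of \cite{S}, which takes explicit bounds for $S$ and $S_1$ from a separate paper \cite{S0}.

\emph{Through Selberg's formula.} One writes $\zeta'/\zeta$ as a smoothed sum over primes plus a sum over zeros, and estimates both; see Montgomery and Vaughan \cite[\S13.2]{MV}. Soundararajan \cite{So} gave a short argument of this kind for the upper bound. It was made explicit on the critical line in \cite{C,S0}.

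\emph{Through extremal functions.} One inserts bandlimited majorants and minorants into the Guinand--Weil explicit formula. This gives the best known constants. For $0<\sigma-\frac12\ll1/\log\log t$ and either choice of sign,
\begin{equation}\label{best}
\pm\log|\zeta(s)|\le \pm\bigl(\tfrac12+o(1)\bigr)\frac{\log t}{\log\log t}\log\bigl(1\pm(\log t)^{1-2\sigma}\bigr).
\end{equation}
The upper bound at $\sigma=\frac12$, with constant $\frac12\log2$, is due to Chandee and Soundararajan \cite{CS}. The main terms for $\sigma>\frac12$ are due to Carneiro and Chandee \cite{CC}. Paloj\"arvi and Simoni\v{c} \cite{PS}, building on Bui and Florea \cite{BF}, give versions that are uniform as $\sigma\to\frac12$, and also explicit ones. Carneiro and Milinovich \cite{CM} refine the lower-order terms on the critical line.

There is also Littlewood's short argument of 1912, which applies the Borel--Carath\'eodory and three-circles theorems to $\log\zeta$; see \cite[Theorem 14.2]{T}, and \cite{S2} for an explicit version. It gives $\log\zeta(s)\ll(\log t)^{2-2\sigma}\log\log t$ for $\frac12+1/\log\log t\le\sigma\le1$. At the left end of this range it misses \eqref{classical} by a factor $(\log\log t)^2$.

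\subsection*{What is new}
We avoid all three routes by proving the following inequality directly. Its proof takes about a page.

\begin{theorem}\label{main}
Assume RH. Let $t\ge20$ and $\frac12<a\le\frac32$, and put $\ell=\log t$ and $M=-\frac{\zeta'}{\zeta}(\frac12+a)$. Suppose that $\kappa>0$ satisfies
\begin{equation}\label{hyp}
M\bigl(1+e^{\kappa(a+a^2/t)}\bigr)\le \ell .
\end{equation}
Then, for $0<x\le a$ and either choice of sign,
\[
\pm\log|\zeta(\tfrac12+x+it)|\le\pm\frac{\ell}{\kappa}\log\bigl(1\pm e^{-\kappa x}\bigr)+\log\zeta(\tfrac12+a).
\]
\end{theorem}

The choice $a=\frac32$ gives the following bounds, which imply all of Theorem~S.

\begin{corollary}\label{simple}
Assume RH. For $t\ge20$ and $\frac12<\sigma\le2$,
\begin{align*}
\log|\zeta(s)|&\le \frac{1.04\log t}{\log\log t}+\frac12,\\
\log\frac1{|\zeta(s)|}&\le\frac{1.5\log t}{\log\log t}\,\log\Bigl(1+\frac{1.5}{(\sigma-\frac12)\log\log t}\Bigr)+\frac12 .
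\end{align*}
\end{corollary}

Taking $a$ close to $\frac12$ gives an explicit form of \eqref{best}; see Corollary~\ref{sharp}. Its lower-order terms are weaker than those of \cite{CM,PS}. Our contribution is the simpler proof, and we claim no new asymptotic bound.

The tools are classical. Discarding the zeros by positivity is familiar from \cite{So}. The M\"obius map is the one in the usual proof of the Borel--Carath\'eodory theorem, and the Gaussian factor comes from the usual proof of the three-lines theorem. The final integration is as in \cite{CM}, where bounds resembling \eqref{re} are derived from extremal functions. What appears to be new is to run Littlewood's 1912 argument on $\zeta'/\zeta$, and to use convexity \emph{before} undoing the M\"obius map.

\section{Proof of Theorem \ref{main}}

We use three textbook facts. First, the Euler product gives, for $\sigma>1$,
\begin{equation}\label{euler}
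\Bigl|\frac{\zeta'}{\zeta}(s)\Bigr|\le-\frac{\zeta'}{\zeta}(\sigma),\qquad \bigl|\log|\zeta(s)|\bigr|\le\log\zeta(\sigma).
\end{equation}
Second, the Hadamard product gives \cite[Chapter 12]{D}
\begin{equation}\label{had}
\Re\frac{\zeta'}{\zeta}(s)=\sum_\rho\Re\frac1{s-\rho}-\Re\frac1{s-1}-\frac12\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac s2+1\Bigr)+\frac12\log\pi ,
\end{equation}
where $\rho$ runs over the nontrivial zeros. Third, for $\Re z>0$, Binet's formula \cite[\S12.31]{WW} gives
\begin{equation}\label{binet}
\Bigl|\frac{\Gamma'}{\Gamma}(z)-\log z\Bigr|=\Bigl|\int_0^\infty\Bigl(\frac1{1-e^{-r}}-\frac1r\Bigr)e^{-zr}\,dr\Bigr|\le\frac1{\Re z},
\end{equation}
since the expression in parentheses lies between $0$ and $1$.

Fix $t$ and put
\[
g(z)=\frac{\zeta'}{\zeta}(\tfrac12+it+z),\qquad R=\{z=x+iy:\ 0<x\le a,\ |y|\le t/2\}.
\]
By RH, $g$ is holomorphic on a neighbourhood of $R$.

\medskip\noindent\textbf{Step 1: a map into the unit disc.}
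Let $z\in R$ and $s=\frac12+it+z$. By RH, every term of the sum in \eqref{had} is positive. Also
\[
|s-1|\ge \tfrac t2\ge10,\qquad \bigl|\tfrac s2+1\bigr|\le 2+\tfrac{3t}4\le t,\qquad \Re\bigl(\tfrac s2+1\bigr)\ge\tfrac54 .
\]
So \eqref{had} and \eqref{binet} give
\[
2\Re g(z)\ge-\tfrac15-\bigl(\ell+\tfrac45\bigr)+\log\pi>-\ell .
\]
This says that $|g|<|g+\ell|$. Hence
\[
w=\frac{g}{g+\ell}
\]
is holomorphic and satisfies $|w|<1$ on $R$.

\medskip\noindent\textbf{Step 2: the maximum principle.}
Let $h(z)=w(z)e^{\kappa(z+z^2/t)}$, so that
\[
|h|=|w|e^{\kappa p},\qquad p=x+\frac{x^2-y^2}{t}.
\]
We bound $h$ on the sides of $R$.
\begin{itemize}
\item On $x=a$ we have $|g|\le M$ by \eqref{euler}. Then \eqref{hyp} gives $|w|\le M/(\ell-M)\le e^{-\kappa(a+a^2/t)}$, so $|h|\le1$.
\item On $|y|=t/2$ we have $p\le 2-t/4<0$, so $|h|\le1$.
\item As $x\to0^+$ we have $|h|\le e^{\kappa(x+x^2/t)}\to1$, uniformly in $y$.
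\end{itemize}
By the maximum principle, $|h|\le1$ on $R$. Since $p\ge x$ when $y=0$, it follows that
\begin{equation}\label{decay}
|w(x)|\le e^{-\kappa x}\qquad(0<x\le a).
\end{equation}

\medskip\noindent\textbf{Step 3: integration.}
We have
\[
1+\frac{2\Re g}{\ell}=\Re\frac{1+w}{1-w}=\frac{1-|w|^2}{|1-w|^2},
\]
and this lies between $\frac{1-|w|}{1+|w|}$ and $\frac{1+|w|}{1-|w|}$. So \eqref{decay} gives
\begin{equation}\label{re}
-\frac{\ell}{e^{\kappa x}+1}\le\Re g(x)\le\frac{\ell}{e^{\kappa x}-1}\qquad(0<x\le a).
\end{equation}
By \eqref{euler} and \eqref{re},
\begin{align*}
\pm\log|\zeta(\tfrac12+x+it)|
&=\pm\log|\zeta(\tfrac12+a+it)|\mp\int_x^a\Re g(r)\,dr\\
&\le\log\zeta(\tfrac12+a)+\int_x^\infty\frac{\ell\,dr}{e^{\kappa r}\pm1}.
\end{align*}
The last integral equals $\pm\frac{\ell}{\kappa}\log(1\pm e^{-\kappa x})$. \qed

\section{Proofs of Corollary \ref{simple} and Theorem S}\label{sec:S}

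\begin{proof}[Proof of Corollary \ref{simple}]
Take $a=\frac32$ and $\kappa=\frac23\log\ell$. We have
\[
-\zeta'(2)\le\frac{\log2}4+\int_2^\infty\frac{\log r}{r^2}\,dr=\frac{2+3\log 2}{4}<1.02
\]
and $\zeta(2)>1.64$, so $M<\frac58$. For $t\ge20$ we have $1/\ell<0.34$ and $\ell^{3/(2t)}\le t^{3/(2t)}\le20^{3/40}<1.26$. Hence
\[
M\bigl(1+e^{\kappa(a+a^2/t)}\bigr)=M\ell\bigl(\ell^{-1}+\ell^{3/(2t)}\bigr)<\tfrac58\cdot 1.6\,\ell=\ell,
\]
which is \eqref{hyp}. Now apply Theorem~\ref{main} with $x=\sigma-\frac12$, and use
\[
\tfrac32\log(1+e^{-\kappa x})\le\tfrac32\log2<1.04,\qquad
\frac1{1-e^{-\kappa x}}\le1+\frac1{\kappa x},\qquad \log\zeta(2)<\tfrac12 .\qedhere
\]
\end{proof}

To obtain Theorem~S it remains to compare constants, so we recall the definitions from \cite{S}. With $\lambda=\frac{t_0}2\log\log\frac{3t_0}2$, they are
\begin{gather*}
\omega_1=2\Bigl(\frac{\widehat\phi_1}{u}+\frac1{50e^{u+e^u}}\Bigr)\log\Bigl(1+\frac{2\lambda}{(\sigma-\frac12)u}\Bigr)+\omega,\qquad
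\omega_2=\frac{\lambda}{\pi u}+\omega,\\
\omega=\frac{15.83}{e^u}+\frac{a_1\widehat\phi_2}{\lambda u}+\frac{a_2u}{\lambda e^u}
+\frac{12\lambda}{ue^{e^u}}\Bigl(\frac{3\widehat\phi_1}{2u}+\frac3{100e^{u+e^u}}\Bigr)+\frac{a_4\widehat\phi_2}{u^2e^u}.
\end{gather*}
Here $a_1,a_2,a_4$ are positive numbers depending on $t_0$, whose values we do not need, and
\begin{align*}
\widehat\phi_1&=0.96-m_1(u_1)+m_1(\max\{u,u_1\}), & m_1(u)&=\frac{20.1911}{ue^{0.285u}}, & u_1&=\log\log10^{2465},\\
\widehat\phi_2&=2.491-m_2(u_2)+m_2(\max\{u,u_2\}), & m_2(u)&=\frac{60.12}{ue^{0.2705u}}, & u_2&=\log\log10^{208}.
\end{align*}

\begin{proof}[Proof of Theorem S]
Since $u_1>8.6$ and $u_2>6$, we have $m_1(u_1)<0.21$ and $m_2(u_2)<2.1$. Thus $\widehat\phi_1>\frac34$ and $\widehat\phi_2>0$. Also $\lambda>14$, because $t_0>28$. Writing $x=\sigma-\frac12$ and discarding positive terms, we get
\begin{equation}\label{omega}
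e^u\omega_1\ge1.5\,\frac{e^u}{u}\log\Bigl(1+\frac{28}{xu}\Bigr)+15.83,\qquad
e^u\omega_2\ge 4\,\frac{e^u}{u}+15.83 .
\end{equation}

For $u\ge2$ and $b>0$, the functions $e^u/u$ and
\[
\frac{e^u}{u}\log\Bigl(1+\frac bu\Bigr)=\frac{e^u}{u^2}\cdot u\log\Bigl(1+\frac bu\Bigr)
\]
are increasing; the second is a product of two positive increasing factors. In Theorem~S we have $\log\log t>2$. So Corollary~\ref{simple} gives, for every $u\ge\log\log t$,
\begin{equation}\label{mono}
\log\frac1{|\zeta(s)|}\le1.5\,\frac{e^u}{u}\log\Bigl(1+\frac{1.5}{xu}\Bigr)+\frac12,\qquad
\log|\zeta(s)|\le1.04\,\frac{e^u}{u}+\frac12 .
\end{equation}
Taking $u=\log\log(3T/2)$ and comparing with \eqref{omega} proves \eqref{S1}. Taking $u=\log\log2T$ in \eqref{mono} proves \eqref{S2} and \eqref{S3}, since $u>\log\log T$ and $e^u/u>1$. The condition $T\ge\frac23\exp(e^{10})$ is not needed.
\end{proof}

The statement in \cite{S} also records the size of $\omega_1$ and $\omega_2$ as $u\to\infty$ with $\sigma$ and $t_0$ fixed. This is immediate from the definitions: $u\omega_1\to a_1(2.491-m_2(u_2))/\lambda$, and $u\omega_2$ tends to this limit plus $\lambda/\pi$.

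\section{The best known leading constants}

This section is not needed for Theorem~S. It shows that the short proof loses nothing in the leading term of \eqref{best}.

\begin{corollary}\label{sharp}
Assume RH. Let $t\ge10^{11}$ and $D=\log\log t-\log\log\log t-2$. For $\frac12<\sigma\le1$ and either choice of sign,
\[
\pm\log|\zeta(s)|\le\pm\frac{\log t}{2D}\log\bigl(1\pm e^{-(2\sigma-1)D}\bigr)+\log(1+\log\log t).
\]
In particular, letting $\sigma\to\frac12$,
\[
|\zeta(\tfrac12+it)|\le(1+\log\log t)\exp\Bigl(\frac{\log2}{2}\cdot\frac{\log t}{\log\log t-\log\log\log t-2}\Bigr).
\]
\end{corollary}

\begin{proof}
Put $v=\log\log t$. Then $v>3.2$, so $D=v-\log v-2>0$. Take $a=\frac12+\frac1v<1$ and $\kappa=2D$, and write $c=\frac12+a=1+\frac1v$. Comparison with an integral gives $\zeta(c)\le1+v$. It also gives the well-known bound $M\le v$, because
\[
-\zeta'(c)=\sum_{m\ge1}\log\Bigl(1+\frac1m\Bigr)\sum_{n>m}n^{-c}\le\sum_{m\ge1}\frac1m\cdot\frac{m^{1-c}}{c-1}=v\,\zeta(c).
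\]
Next, $\kappa a=v-\log v-(2\log v+4)/v$ and $\kappa a^2/t\le2v/t\le2/v$. Hence
\[
e^{\kappa(a+a^2/t)}\le\frac{\ell}{v}\,e^{-2/v}\le\frac{\ell}{v+2}.
\]
So the left side of \eqref{hyp} is at most $v+v\ell/(v+2)$. This is at most $\ell$, because $v(v+2)\le2e^v=2\ell$. Theorem~\ref{main} now gives the result.
\end{proof}

Since $D\sim\log\log t$, Corollary~\ref{sharp} contains \eqref{best}. On the critical line it gives
\[
\log|\zeta(\tfrac12+it)|\le\frac{\log 2}{2}\,\frac{\log t}{\log\log t}+O\Bigl(\frac{\log t\,\log\log\log t}{(\log\log t)^2}\Bigr),
\]
which is the theorem of Chandee and Soundararajan \cite{CS} with its original error term.

\end{document}
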